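\documentclass[a4paper,10pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vn}{\mathcal{R}(\Gamma)}
\newcommand{\pol}{\mathcal{P}}
\newcommand{\iso}{\mathscr{T}}
\newcommand{\id}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}

\title{A short construction of Helson maps\\ for unitary representations of discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barbieri, Hern\'andez and Paternostro proved that a unitary representation of a discrete group is dual integrable exactly when it admits a Helson map. We give a short proof in which every operator is bounded. The inequality $Y\leq|Y|$ produces an injective intertwiner into a multiple of the regular representation, and its isometric part is a Helson map. Neither the positivity of the bracket nor a decomposition into principal subspaces is needed. The argument only looks at the diagonal coefficients of one set of generators, and it also gives the equivalence with square integrability.
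\end{abstract}

\section{Introduction}

Two tools have shaped the theory of shift-invariant spaces: the fiberization mapping, which goes back to the work of Helson \cite{Hel64}, and the bracket product (see \cite{BDR94, Bow00}). Representations that possess a bracket were named dual integrable by Hern\'andez, \v{S}iki\'c, Weiss and Wilson \cite{HSWW10}, who treated abelian groups. Barbieri, Hern\'andez and Parcet \cite{BHP15} defined them for nonabelian discrete groups, with brackets in the $L^1$ space of the group von Neumann algebra. For locally compact groups see \cite{SS24}.

Barbieri, Hern\'andez and Paternostro \cite[Th.~8]{BHP18} then showed that the two tools are available for the same representations: a bracket exists if and only if there is an abstract fiberization, called a Helson map. The result appeared first in their preprint \cite[Th.~4]{BHP15b}.

The substantial half is the construction of the Helson map. The shortest earlier proof that we know is that of \cite{BHP18} with its weighted spaces removed, and it has four steps.
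\begin{enumerate}
\item The bracket $[\psi,\psi]$ is selfadjoint, by the uniqueness theorem for Fourier coefficients in $L^1$ \cite[Lemma~2.1, Prop.~3.2]{BHP15}.
\item It is positive, by the Kaplansky density theorem and the spectral theorem for unbounded affiliated operators \cite[Lemma~2.3, Prop.~3.2]{BHP15}.
\item Its square root, in general unbounded, gives an isometry on the principal subspace generated by $\psi$ \cite[Prop.~4, Prop.~13]{BHP18}.
\item The space splits orthogonally into principal subspaces, and the isometries are added \cite[Lemma~11, Prop.~14]{BHP18}.
\end{enumerate}
One can also pass through square integrability, by combining \cite[Th.~4.1]{BHP15} with \cite[Prop.~4.2]{HM79}, or through the structure theorem for normal representations \cite[Part~I, Ch.~4]{Dix81}. In both cases the work is done by the quoted theorems.

This paper gives a proof that uses none of the four steps and none of those theorems. The earlier construction keeps an exact isometry at every stage, and this is why it needs positivity and orthogonality. We ask only for a contraction with dense range. A one-sided estimate on arbitrary generators provides one, and a single polar decomposition at the end turns its adjoint into an isometry. Beyond the trace inequalities that enter the definitions, the only tool is the square root of a bounded positive operator.

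Both devices are classical. Dominating a positive functional by a vector functional, so as to obtain a contraction, is a standard step in the study of normal functionals \cite[Part~I, Ch.~4]{Dix81}. Taking the isometric part of an intertwiner is Mackey's form of Schur's lemma \cite{Mac76}, and it is familiar for square integrable representations and group frames \cite{Rie69, HL00}. Our contribution is to apply them directly to the definition of $L^1$ as a completion, so that no theory of the bracket has to be developed first.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:helson} contains the whole proof. In Section \ref{sec:frames} we deduce the existence of Parseval frames of orbits and the equivalence with square integrability.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Pi$ is a unitary representation of a discrete group $\Gamma$ on a separable Hilbert space $\Hil$. The countability of $\Gamma$, assumed in \cite{BHP18}, will not be used. Inner products are linear in the first variable, isometries are linear, and $\N=\{1,2,\dots\}$. A family of vectors \emph{generates} $\Hil$ if its orbits span a dense subspace.

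\subsection{Noncommutative setting}

Let $\rho(\gamma)\delta_{\gamma'}=\delta_{\gamma'\gamma^{-1}}$ be the right regular representation on $\ell_2(\Gamma)$. Write $\pol$ for the algebra of trigonometric polynomials, that is, of finite sums $A=\sum_\gamma a(\gamma)\rho(\gamma)^*$, and $\vn$ for its weak operator closure. The formula $\tau(F)=\langle F\delta_\id,\delta_\id\rangle$ defines a faithful tracial state on $\vn$. For $p=1,2$ it gives norms $\|F\|_p=\tau(|F|^p)^{1/p}$, and the bounded operators $F,G\in\vn$ satisfy (see \cite[Sec.~V.2]{Tak79})
\begin{equation}\label{eq:trace}
\|F^*\|_1=\|F\|_1,\qquad |\tau(FG)|\leq\|F\|_1\|G\|,\qquad \|G^*F\|_1\leq\|G\|_2\|F\|_2 .
\end{equation}
As in \cite{BHP18}, the space $L^p=L^p(\vn)$ is the completion of $\pol$ for $\|\cdot\|_p$. We will not need to realize its elements as unbounded operators.

The space $L^2$ has inner product $\langle F,G\rangle_2=\tau(G^*F)$ and orthonormal basis $\{\rho(\gamma)^*\}_{\gamma\in\Gamma}$. It contains $\vn$, because $\|F\|_2=\|F\delta_\id\|$ and $\pol\delta_\id$ is dense in $\ell_2(\Gamma)$. By (\ref{eq:trace}), for each $A\in\pol$ the functional $X\mapsto\tau(XA)$ extends continuously to $L^1$, and the product $G^*F$ extends to a bounded sesquilinear map $L^2\times L^2\to L^1$. By traciality and continuity,
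\begin{equation}\label{eq:product}
\tau(G^*F\rho(\gamma))=\langle F,G\rho(\gamma)^*\rangle_2\qquad \forall\,F,G\in L^2,\ \gamma\in\Gamma .
\end{equation}

For a $\sigma$-finite measure space $(\M,\nu)$, let $L^2((\M,\nu),L^2)$ be the Bochner space, with norm $\|\cdot\|_\oplus$. Polynomials act on it from the right by $(\Phi A)(x)=\Phi(x)A$, and the maps $\Phi\mapsto\Phi\rho(\gamma)^*$ form a unitary representation of $\Gamma$. For counting measure we write $\ell_2(\M,L^2)$.

\subsection{Brackets and Helson maps}

The next two definitions are those of \cite{BHP18}.

\begin{defi}
The triple $(\Gamma,\Pi,\Hil)$ is dual integrable if some sesquilinear map $[\cdot,\cdot]:\Hil\times\Hil\to L^1$, the bracket, satisfies
$$
\langle\varphi,\Pi(\gamma)\psi\rangle=\tau([\varphi,\psi]\rho(\gamma))\qquad\forall\,\varphi,\psi\in\Hil,\ \gamma\in\Gamma .
$$
\end{defi}

\begin{defi}
A Helson map for $(\Gamma,\Pi,\Hil)$ is an isometry $\iso:\Hil\to L^2((\M,\nu),L^2)$, for some $\sigma$-finite $(\M,\nu)$, such that
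$$
\iso[\Pi(\gamma)\varphi]=\iso[\varphi]\rho(\gamma)^*\qquad\forall\,\varphi\in\Hil,\ \gamma\in\Gamma .
$$
\end{defi}

For $\psi\in\Hil$ and $A=\sum_\gamma a(\gamma)\rho(\gamma)^*\in\pol$ we use the shorthand
$$
\psi\cdot A=\sum_\gamma a(\gamma)\Pi(\gamma)\psi .
$$
Since $\rho(\gamma')^*\rho(\gamma)^*=\rho(\gamma\gamma')^*$, we have
\begin{equation}\label{eq:module}
\psi\cdot(A\rho(\gamma)^*)=\Pi(\gamma)(\psi\cdot A).
\end{equation}

\section{Dual integrability and Helson maps}\label{sec:helson}

\begin{theo}[{\cite[Th.~8]{BHP18}}]\label{theo:main}
A unitary representation of a discrete group on a separable Hilbert space is dual integrable if and only if it admits a Helson map.
\end{theo}

Each implication is proved in a proposition. The first is the easy one, and its proof is that of \cite[Prop.~10]{BHP18}.

\begin{prop}\label{prop:bracket}
If $\iso$ is a Helson map, then $(\Gamma,\Pi,\Hil)$ is dual integrable, with bracket
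$$
[\varphi,\psi]=\int_\M \iso[\psi](x)^*\,\iso[\varphi](x)\,d\nu(x).
$$
\end{prop}

\begin{proof}
The product $L^2\times L^2\to L^1$ is bounded, so the integrand is strongly measurable and, by the Cauchy--Schwarz inequality, Bochner integrable in $L^1$. The integral is sesquilinear in $(\varphi,\psi)$. Bounded functionals pass under the integral, so (\ref{eq:product}) gives
\[
\tau([\varphi,\psi]\rho(\gamma))=\langle\iso[\varphi],\iso[\psi]\rho(\gamma)^*\rangle_\oplus=\langle\varphi,\Pi(\gamma)\psi\rangle .\qedhere
\]
\end{proof}

For the converse we need one estimate, which holds for every element of $L^1$, positive or not.

\begin{lem}\label{lem:dom}
For each $X\in L^1$ there is $\Phi\in\ell_2(\N,L^2)$ such that
$$
\re\tau(XAA^*)\leq\|\Phi A\|_\oplus^2\qquad\forall\,A\in\pol .
$$
\end{lem}

\begin{proof}
Since $L^1$ is the completion of $\pol$, we can write $X=\sum_k X_k$ with $X_k\in\pol$ and $\sum_k\|X_k\|_1<\infty$. Let $Y_k=\frac12(X_k+X_k^*)$ and $\Phi=\{|Y_k|^{1/2}\}_{k\in\N}$. Then $\|\Phi\|_\oplus^2=\sum_k\|Y_k\|_1<\infty$, and $Y_k\leq|Y_k|$ gives
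\[
\re\tau(XAA^*)=\sum_k\tau(A^*Y_kA)\leq\sum_k\tau(A^*|Y_k|A)=\|\Phi A\|_\oplus^2 .\qedhere
\]
\end{proof}

A dual integrable triple satisfies the hypothesis of the next proposition, with any dense sequence $\{\psi_n\}$ and $X_n=[\psi_n,\psi_n]$. The proposition therefore completes the proof of Theorem \ref{theo:main}.

\begin{prop}\label{prop:helson}
Let $\{\psi_n\}_{n\in\N}$ generate $\Hil$, and suppose that there are $X_n\in L^1$ with $\langle\psi_n,\Pi(\gamma)\psi_n\rangle=\tau(X_n\rho(\gamma))$ for all $n$ and $\gamma$. Then there is a Helson map $\iso:\Hil\to\ell_2(\N^2,L^2)$.
\end{prop}

\begin{proof}
Let $\Phi_n$ be given by Lemma \ref{lem:dom} for $X_n$. For $A=\sum_\gamma a(\gamma)\rho(\gamma)^*\in\pol$,
\begin{equation}\label{eq:dom}
\|\psi_n\cdot A\|^2=\sum_{\gamma,\gamma'}a(\gamma)\overline{a(\gamma')}\,\langle\psi_n,\Pi(\gamma^{-1}\gamma')\psi_n\rangle=\tau(X_nAA^*)\leq\|\Phi_nA\|_\oplus^2 .
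\end{equation}
Consider in $\ell_2(\N,\ell_2(\N,L^2))=\ell_2(\N^2,L^2)$ the sequences $\{\Phi_nA_n\}_{n\in\N}$ with $A_n\in\pol$ and only finitely many $A_n\neq0$. They form a $\Gamma$-invariant subspace, whose closure we call $\Kil$. Put
$$
C\{\Phi_nA_n\}_{n\in\N}=\sum_n2^{-n}\,\psi_n\cdot A_n .
$$
By (\ref{eq:dom}), the right hand side has norm at most
$$
\sum_n2^{-n}\|\Phi_nA_n\|_\oplus\leq\Big(\sum_n\|\Phi_nA_n\|_\oplus^2\Big)^{1/2}.
$$
Hence $C$ is well defined and extends to a contraction $\Kil\to\Hil$. It intertwines the two unitary representations, by (\ref{eq:module}). Its range contains every $\Pi(\gamma)\psi_n$, so it is dense.

Thus $B=C^*:\Hil\to\Kil$ is an injective intertwiner. The operator $|B|=(B^*B)^{1/2}$ commutes with $\Pi$ and satisfies $\|\,|B|\varphi\|=\|B\varphi\|_\oplus$. Being selfadjoint and injective, it has dense range. Therefore
$$
\iso[\,|B|\varphi\,]=B\varphi
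$$
extends to an isometry $\iso:\Hil\to\Kil$. It is a Helson map, because on the range of $|B|$
\[
\iso[\,\Pi(\gamma)|B|\varphi\,]=B\Pi(\gamma)\varphi=(B\varphi)\rho(\gamma)^*=\iso[\,|B|\varphi\,]\rho(\gamma)^* .\qedhere
\]
\end{proof}

\begin{rem}
The construction works with any $\Phi_n$ satisfying (\ref{eq:dom}), and the map of \cite[Prop.~14]{BHP18} is a special case. Suppose that the $\psi_n$ generate mutually orthogonal subspaces, and let $\Phi_n$ have $[\psi_n,\psi_n]^{1/2}$ as its only nonzero entry. Then (\ref{eq:dom}) is an equality, $C$ is a direct sum of positive multiples of unitaries, and $\iso$ sends $\psi_n\cdot A$ to $\Phi_nA$ in the $n$-th coordinate. That choice uses a single copy of $L^2$ for each generator, an economy that Theorem \ref{theo:main} does not require.
\end{rem}

\section{Frames of orbits and square integrability}\label{sec:frames}

Two other known results follow quickly. The first is \cite[Cor.~26]{BHP18}, obtained here by the usual projection of an orthonormal basis \cite{HL00}.

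\begin{cor}\label{cor:parseval}
If $(\Gamma,\Pi,\Hil)$ is dual integrable, then every closed invariant subspace $V\subset\Hil$ has a Parseval frame of the form $\{\Pi(\gamma)\phi_i:\gamma\in\Gamma,\ i\in\N^2\}$.
\end{cor}

\begin{proof}
Let $\iso_V$ be the restriction to $V$ of the map of Proposition \ref{prop:helson}. Let $\varepsilon_i\in\ell_2(\N^2,L^2)$ have the identity operator in position $i$ and zeros elsewhere, and set $\phi_i=\iso_V^*\varepsilon_i\in V$. For $\varphi\in V$ we have $\langle\varphi,\Pi(\gamma)\phi_i\rangle=\langle\iso[\varphi],\varepsilon_i\rho(\gamma)^*\rangle_\oplus$. The vectors $\varepsilon_i\rho(\gamma)^*$ form an orthonormal basis, so $\sum_{\gamma,i}|\langle\varphi,\Pi(\gamma)\phi_i\rangle|^2=\|\varphi\|^2$.
\end{proof}

The representation $\Pi$ is called square integrable if there is a dense subspace $\mathcal D\subset\Hil$ such that $\{\langle\varphi,\Pi(\gamma)\psi\rangle\}_{\gamma\in\Gamma}\in\ell_2(\Gamma)$ for all $\varphi\in\Hil$ and $\psi\in\mathcal D$. The equivalence of $i)$ and $ii)$ below is due to \cite[Th.~4.1]{BHP15}. The sufficiency of $iii)$ is a form of Godement's theorem on square integrable functions of positive type \cite[13.8.6]{Dix77}.

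\begin{cor}
The following are equivalent.
\begin{itemize}
\item[i)] $\Pi$ is dual integrable.
\item[ii)] $\Pi$ is square integrable.
\item[iii)] $\Hil$ is generated by a sequence $\{\psi_n\}$ such that $\{\langle\psi_n,\Pi(\gamma)\psi_n\rangle\}_{\gamma\in\Gamma}\in\ell_2(\Gamma)$ for every $n$.
\end{itemize}
\end{cor}

\begin{proof}
For $i)\Rightarrow ii)$, let $\mathcal D$ be the span of the frame of Corollary \ref{cor:parseval} for $V=\Hil$. For $ii)\Rightarrow iii)$, take a dense sequence in $\mathcal D$. Assume $iii)$. The series
$$
X_n=\sum_\gamma\langle\psi_n,\Pi(\gamma)\psi_n\rangle\,\rho(\gamma)^*
$$
converges in $L^2$, hence in $L^1$ by (\ref{eq:trace}), and $\tau(X_n\rho(\gamma))=\langle\psi_n,\Pi(\gamma)\psi_n\rangle$. Propositions \ref{prop:helson} and \ref{prop:bracket} now give $i)$.
\end{proof}

\end{document}
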